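# A short proof that Gale duality is Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden, Licata, Proudfoot and Webster attached two algebras $A$ and $B$ to a polarized hyperplane arrangement. They proved that these algebras are quasi-hereditary, Koszul dual to each other, and exchanged by Gale duality. We give a short proof in full generality. Sorting the monomials of $B$ by the highest vertex of an associated face gives a basis and a heredity chain at once. Koszulity follows, together with a count that forces two natural surjections $B^!\to A\to B^\vee$ to be isomorphisms.

## 1. The theorem

### Definitions

Let $I=\{1,\dots,n\}$, and identify $\mathbb R^I$ with its dual by the dot product. A *polarized arrangement* $\mathcal V=(V,\eta,\xi)$ consists of a subspace $V\subset\mathbb R^I$ of dimension $d$, a vector $\eta\in\mathbb R^I/V$, and a covector $\xi\in V^*=\mathbb R^I/V^\perp$. Every lift of $\eta$ must have at least $n-d$ nonzero entries, and every lift of $\xi$ at least $d$. The *Gale dual* is $\mathcal V^\vee=(V^\perp,-\xi,-\eta)$. Objects attached to it carry a superscript $\vee$.

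Let $X$ be the affine space of lifts of $\eta$, and let $h$ be an affine function on $X$ with linear part $\xi$. For $S\subset I$ and $\alpha\in\{\pm1\}^I$ put
$$H_S=\{x\in X: x_i=0\text{ for }i\in S\},\qquad \Delta_\alpha=\{x\in X:\alpha(i)x_i\ge0\text{ for all }i\}.$$
Let $\mathcal F=\{\alpha:\Delta_\alpha\neq\emptyset\}$, and let $\mathcal P$ be the set of $\alpha\in\mathcal F$ such that $h$ is bounded above on $\Delta_\alpha$. Write $D(\alpha,\beta)=\{i:\alpha(i)\ne\beta(i)\}$. Write $\alpha^i$ for $\alpha$ with its $i$th sign reversed, and call $\alpha$ and $\alpha^i$ *adjacent*.

**The algebra $A(\mathcal V)$.** Take the quiver with vertex set $\mathcal F$ and an arrow $a_{\alpha\beta}$ of degree 1 for each ordered adjacent pair. Paths compose from left to right. Tensor its path algebra with $\operatorname{Sym}V^*$, where the coordinate functions $t_i\in V^*$ have degree 2. Then impose:

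- (A1) $e_\alpha=0$ for $\alpha\in\mathcal F\setminus\mathcal P$;
- (A2) $a_{\alpha\beta}a_{\beta\gamma}=a_{\alpha\delta}a_{\delta\gamma}$ for each square $\alpha,\beta,\gamma,\delta$ of distinct vertices in $\mathcal F$;
- (A3) $a_{\alpha\alpha^i}a_{\alpha^i\alpha}=t_ie_\alpha$ for $\alpha,\alpha^i\in\mathcal F$.

**The algebra $B(\mathcal V)$.** Let $\mathbb R[u]=\operatorname{Sym}\mathbb R^I$, with $\deg u_i=2$, and write $u_S=\prod_{i\in S}u_i$. For $F\subset X$ put
$$\tilde R(F)=\mathbb R[u]/(u_S:F\cap H_S=\emptyset),\qquad R(F)=\tilde R(F)\otimes_{\operatorname{Sym}V}\mathbb R.$$
Then $B(\mathcal V)=\bigoplus_{\alpha,\beta\in\mathcal P}R(\Delta_\alpha\cap\Delta_\beta)\,p_{\alpha\beta}$, with $\deg p_{\alpha\beta}=|D(\alpha,\beta)|$. The product is $\mathbb R[u]$-bilinear, with
$$p_{\alpha\beta}\,p_{\beta\gamma}=u_{D(\alpha,\beta)\cap D(\beta,\gamma)}\,p_{\alpha\gamma}\tag{1}$$
and $p_{\alpha\beta}p_{\beta'\gamma}=0$ for $\beta\ne\beta'$. The map $p_{\alpha\beta}\mapsto p_{\beta\alpha}$ is an anti-involution.

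Modules are right modules unless stated otherwise. A graded projective resolution is *linear* if its $k$th term is generated in degree $k$. A nonnegatively graded algebra $\Lambda$ with $\Lambda_0$ semisimple is *Koszul* if $\Lambda_0$ has a linear resolution. We write $\Lambda^!$ for the quadratic dual.

**Main Theorem** ([BLPW, Theorems A and B(1)]). *For every polarized arrangement, $B(\mathcal V)$ is finite-dimensional, quasi-hereditary and Koszul, and there are isomorphisms of graded algebras*
$$B(\mathcal V)^!\cong A(\mathcal V)\cong B(\mathcal V^\vee).$$
*Consequently $A(\mathcal V)$ is also quasi-hereditary and Koszul, and $A(\mathcal V)^!\cong B(\mathcal V)\cong A(\mathcal V^\vee)$.*

### Previous proofs

To my knowledge, the simplest existing proof in this generality is the original one in [BLPW]. Its steps are:

1. a normal form for paths in $A$, obtained from generic piecewise linear homotopies (§3.2);
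2. an exact determination of the quadratic relations of $A$ and $A^\vee$ (§3.3);
3. injectivity of $A^\vee\to B$, using step 1 and the duality between deletion and restriction (§4.4);
4. standard filtrations, using steps 1 and 3 and the freeness of face rings of shellable complexes (§§4.1, 5.5);
5. resolutions of the standard modules indexed by cubes (§5.5);
6. the theorem of Ágoston, Dlab and Lukács [ADL] that such linear resolutions imply Koszulity.

Kowalenko and Mautner [KM] extend the theorem to Euclidean oriented matroid programs by the same overall route. Lauda, Licata and Manion [LLM] show that the equivariant version of $B$ is affine quasi-hereditary. Gammage and Hilburn [GH] categorify the duality for hypertoric varieties. Eberhardt and Mautner [EM] prove Koszul duality for a different pair of algebras, which involve all chambers and no covector $\xi$.

### What is new

The contribution is the proof, which reverses the logical order above.

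First, we work in $B$ alone. One lemma of linear programming gives an explicit factorized basis (Proposition 3). Freeness, quasi-heredity and the dimension of $B$ can all be read from it.

Second, we prove Koszulity *before* either isomorphism, by an argument that also gives $\dim B^!=\dim B^\vee$. Both isomorphisms then follow from checking that two maps are well defined and onto.

Steps 1–3 therefore disappear, along with all use of deletion and restriction, and neither the theorem on face rings nor [ADL] is needed. We keep the cube complex of step 5. Sorting faces by their highest vertex is the classical shelling idea, which Kind and Kleinschmidt [KK] used to find bases of face rings. The useful point here is that the resulting basis factors in $B$.

Besides textbook facts on polyhedra and homological algebra, the proof uses only the following.

**(K)** [BGS, 2.3.3 and 2.10.1] *A Koszul algebra $\Lambda$ is quadratic, and $\Lambda^!$ is the opposite of the algebra $\operatorname{Ext}^*_\Lambda(\Lambda_0,\Lambda_0)$.*

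Sections 2–5 prove the Main Theorem. Section 6 derives the other theorems in the introduction of [BLPW] from the same basis.

## 2. Highest vertices

Call $b\subset I$ a *basis* if the projection $V\to\mathbb R^b$ is an isomorphism. For a basis $b$, let $x^b$ be the unique lift of $\eta$ vanishing on $b$, and let $y^b$ be the unique lift of $-\xi$ vanishing off $b$. By genericity their supports are exactly $I\setminus b$ and $b$. So we may define
$$\mu_b=\operatorname{sign}(x^b+y^b)\in\{\pm1\}^I.$$
Gale duality replaces $b$ by $I\setminus b$ and exchanges $x^b$ with $y^b$, so it preserves $\mu_b$. Note that $x^b\in\Delta_\alpha$ if and only if $D(\alpha,\mu_b)\subset b$. Since $y^b\cdot x^b=0$, we have
$$h(x^b)-h(x)=y^b\cdot x=\sum_{i\in b}y^b_ix_i\qquad(x\in X).\tag{2}$$

**Lemma 1.** *Let $F=\Delta_\alpha\cap H_S$. The point $x^b$ lies in $F$ and maximizes $h$ on $F$ if and only if*
$$D(\alpha,\mu_b)\subset S\subset b.$$
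*It is then the only maximizer, and we call $b$ the **top** of $F$. If $F$ is nonempty and $h$ is bounded above on it, then $F$ has a top.*

*Proof.* We have $x^b\in F$ if and only if $S$ and $D(\alpha,\mu_b)$ both lie in $b$. Suppose so. In the coordinates $(x_i)_{i\in b}$ on $X$, the set $F$ is given near $x^b$ by $x_i=0$ for $i\in S$ and $\alpha(i)x_i\ge0$ for $i\in b\setminus S$. By (2) and convexity, $x^b$ is a maximizer exactly when $\alpha(i)y^b_i>0$ for all $i\in b\setminus S$, and it is then the only one.

For the last claim, $F$ contains no line, so $h$ attains its maximum at a vertex. The zero set of a vertex contains a basis $b$, so the vertex is $x^b$. ∎

**Corollary 2.** *The map $b\mapsto\mu_b$ is a bijection from the set of bases to $\mathcal P$, and $\mathcal P=\mathcal P^\vee=\mathcal F\cap\mathcal F^\vee$.*

*Proof.* The first claim is the case $S=\emptyset$ of Lemma 1. Hence $\mathcal P=\mathcal P^\vee\subset\mathcal F\cap\mathcal F^\vee$. Conversely, if $y\in\Delta^\vee_\alpha$, then $h(x)=\text{const}-y\cdot x$ is bounded above on $\Delta_\alpha$. ∎

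Fix a total order on the bases along which $h(x^b)$ is weakly increasing. If $F$ has top $b$, then by uniqueness of the maximizer every nonempty face of $F$ has top $\le b$.

## 3. A basis of $B$

It is convenient to allow all sign vectors. Put
$$\tilde E=\bigoplus_{\alpha,\beta\in\{\pm1\}^I}\tilde R(\Delta_\alpha\cap\Delta_\beta)\,p_{\alpha\beta},\qquad E=\tilde E\otimes_{\operatorname{Sym}V}\mathbb R,$$
with product (1). The idempotent $e_\alpha=p_{\alpha\alpha}$ is zero for $\alpha\notin\mathcal F$. We have $B=eEe$, where $e=\sum_{\alpha\in\mathcal P}e_\alpha$.

Define the *support* of a monomial $u^mp_{\alpha\beta}$ to be $S=\operatorname{supp}(m)\cup D(\alpha,\beta)$, and its *face* to be $\Delta_\alpha\cap H_S=\Delta_\beta\cap H_S$. By definition, the monomials with nonempty face form an $\mathbb R$-basis of $\tilde E$, and the others are zero.

Rule (1) is matrix multiplication, if $p_{\alpha\beta}$ is read as $\sqrt{u_{D(\alpha,\beta)}}$ times a matrix unit. So when composable monomials are multiplied, their supports are united and *their faces are intersected*. It follows that the monomials whose faces have top $\le b$ span a two-sided ideal $\tilde J_b$. Define $\tilde J_{<b}$ in the same way, and let $J_b$ and $J_{<b}$ be the images in $E$.

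Call a pair $(\alpha,\beta)$ *bounded* if $h$ is bounded above on $\Delta_\alpha\cap\Delta_\beta$. This holds whenever $\alpha$ or $\beta$ lies in $\mathcal P$.

**Proposition 3.** *For a bounded pair $(\alpha,\beta)$, the elements*
$$p_{\alpha\mu_b}\,p_{\mu_b\beta}\qquad(x^b\in\Delta_\alpha\cap\Delta_\beta)$$
*form a $\operatorname{Sym}V$-basis of $e_\alpha\tilde Ee_\beta$, and hence an $\mathbb R$-basis of $e_\alpha Ee_\beta$. Those with $b\le c$ span $e_\alpha J_ce_\beta$.*

*Proof.* Write $\mu=\mu_b$. By Lemma 1, the face of $u^mp_{\alpha\beta}$ has top $b$ if and only if
$$D(\alpha,\mu)\subset\operatorname{supp}(m)\cup D(\alpha,\beta)\subset b.$$
Now $D(\alpha,\beta)$ is the symmetric difference of $D(\alpha,\mu)$ and $D(\mu,\beta)$. So the condition says that $x^b\in\Delta_\alpha\cap\Delta_\beta$ and
$$D(\alpha,\mu)\cap D(\mu,\beta)\subset\operatorname{supp}(m)\subset b.$$
By (1), these monomials are exactly the $u^kp_{\alpha\mu}p_{\mu\beta}$ with $\operatorname{supp}(k)\subset b$.

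Thus the layer $e_\alpha(\tilde J_b/\tilde J_{<b})e_\beta$ is zero unless $x^b\in\Delta_\alpha\cap\Delta_\beta$. In that case it is free on $p_{\alpha\mu}p_{\mu\beta}$ over $\mathbb R[u]/(u_i:i\notin b)$. Since $b$ is a basis, $\operatorname{Sym}V$ maps isomorphically onto this ring. The layers exhaust $e_\alpha\tilde Ee_\beta$ because the pair is bounded. ∎

In particular,
$$\dim B=\#\{(b,\alpha,\beta):\ \alpha,\beta\in\mathcal P,\ x^b\in\Delta_\alpha\cap\Delta_\beta\}.\tag{3}$$

For $\mu=\mu_b$, define a right and a left $E$-module by
$$M_b=e_\mu(E/J_{<b}),\qquad M'_b=(E/J_{<b})e_\mu.$$
Since $e_\mu\in J_b$, Proposition 3 shows that they have bases $\{p_{\mu\beta}\}$ and $\{p_{\beta\mu}\}$, indexed by the $\beta$ with $x^b\in\Delta_\beta$. Multiplication gives a map of graded bimodules
$$M'_b\otimes_{\mathbb R}M_b\longrightarrow J_b/J_{<b}.\tag{4}$$
On the $(\alpha,\beta)$ component for a bounded pair, it takes a basis to a basis. Put $W_b=M_be$ and $W'_b=eM'_b$. We conclude:

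> $(\ast)$ The graded bimodule $B$ has a filtration with layers $W'_b\otimes_{\mathbb R}W_b$, one for each basis $b$.

**Quasi-heredity.** Let $L_b$ be the simple quotient of the projective module $e_{\mu_b}B$. By $(\ast)$, this projective is filtered by the $W_c$ with $x^c\in\Delta_{\mu_b}$. The top layer is $W_b$, and the others have $c<b$. The composition factors of $W_b$ are the $L_c$ with $x^b\in\Delta_{\mu_c}$, each occurring once. Apart from $L_b$, these have $c>b$. These are the axioms of a highest weight category for the reverse of our order. So $B$ is quasi-hereditary, with standard modules $W_b$.

## 4. Koszulity

For $\beta=\alpha^i$, put $\varepsilon_{\alpha\beta}=\varepsilon_{\beta\alpha}=\prod_{j<i}\alpha(j)$. The two routes between opposite corners of a square then have opposite products of signs.

Fix a basis $b$, and consider the cube
$$Q_b=\{\gamma:\gamma\text{ agrees with }\mu_b\text{ on }b\}=\{\gamma:y^b\in\Delta^\vee_\gamma\}.$$
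By Corollary 2, each $\gamma\in Q_b$ either lies in $\mathcal P$ or has $e_\gamma=0$ in $E$. Following [BLPW, §5.5], form
$$K_b=\bigoplus_{\gamma\in Q_b}e_\gamma Ee=\bigoplus_{\gamma\in Q_b\cap\mathcal P}e_\gamma B.$$
Place the generator $e_\gamma$ in homological and internal degree $|D(\gamma,\mu_b)|$. On the summand indexed by $\gamma$, the differential is left multiplication by $\sum_{i\in D(\gamma,\mu_b)}\varepsilon_{\gamma^i\gamma}\,p_{\gamma^i\gamma}$. Its square is zero by (1) and the choice of signs.

**Lemma 4.** *The complex $K_b\otimes_BW'_c$ is $\mathbb R$ in degree $0$ if $c=b$, and is acyclic otherwise. Consequently $K_b$ is a linear resolution of $W_b$.*

*Proof.* The complex has basis $\{p_{\gamma\mu_c}:\gamma\in Q_b,\ x^c\in\Delta_\gamma\}$. If $c=b$, the only such $\gamma$ is $\mu_b$.

Suppose that $c\ne b$ and that some such $\gamma$ exists. Then $y^b_ix^c_i\ge0$ for all $i$, with strict inequality for $i\in b\setminus c$. Applying (2) twice gives
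$$y^c\cdot x^b=-\,y^b\cdot x^c<0.$$
So there is an $i\in c\setminus b$ with $\mu_c(i)\ne\mu_b(i)$. Reversing the $i$th sign preserves both conditions on $\gamma$, so it pairs off the basis. If $\gamma(i)=\mu_c(i)$, the $i$th term of the differential sends $p_{\gamma\mu_c}$ to $\pm p_{\gamma^i\mu_c}$, by (1). The complex is therefore the cone of an isomorphism, and is acyclic.

By $(\ast)$, the complex $K_b=K_b\otimes_BB$ is filtered with layers $(K_b\otimes_BW'_c)\otimes_{\mathbb R}W_c$. One layer is $W_b$ in degree $0$, and the others are acyclic. ∎

**Proposition 5.** *$B$ is Koszul, and $\dim B^!=\dim B^\vee$.*

*Proof.* The anti-involution turns $K_b$ into a linear resolution $K'_b$ of $W'_b$. Then $K'_b\otimes_{\mathbb R}K_b$ is a linear resolution of the bimodule $W'_b\otimes_{\mathbb R}W_b$. By $(\ast)$ and the horseshoe lemma, the bimodule $B$ has a linear resolution with one summand $Be_\gamma\otimes_{\mathbb R}e_\delta B$ for each triple $(b,\gamma,\delta)$ with $\gamma,\delta\in Q_b\cap\mathcal P$.

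This resolution splits as a complex of left modules. Applying $B_0\otimes_B-$ therefore gives a linear resolution of $B_0$, with one summand $e_\delta B$ for each triple. So $B$ is Koszul.

Linear resolutions are minimal, so by (K) the number of triples is $\dim B^!$. The condition on a triple is that $\gamma,\delta\in\mathcal P^\vee$ and $y^b\in\Delta^\vee_\gamma\cap\Delta^\vee_\delta$. By (3) for $\mathcal V^\vee$, the number of triples is also $\dim B^\vee$. ∎

## 5. The two isomorphisms

By Proposition 5, it suffices to construct graded surjections
$$B^!\xrightarrow{\ \varphi\ }A\xrightarrow{\ \psi\ }B^\vee .$$

**The map $\psi$.** In $E^\vee$, send $e_\alpha\mapsto e_\alpha$, $a_{\alpha\beta}\mapsto p_{\alpha\beta}$ and $t_i\mapsto u_ie$. The linear relations among the $t_i$ are given by $V^\perp$, which acts by zero on $E^\vee$. Relation (A1) holds because $\mathcal F\setminus\mathcal P$ is disjoint from $\mathcal F^\vee$. For the same reason, the image lies in $eE^\vee e=B^\vee$. Relations (A2) and (A3) are cases of (1). Finally, $B^\vee$ is Koszul, hence generated in degrees 0 and 1, so $\psi$ is onto.

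**The map $\varphi$.** Adjacent nonempty chambers meet, by convexity. So $B_1$ has as a basis the $p_{\alpha\beta}$ with $\alpha,\beta\in\mathcal P$ adjacent. By definition, $B^!$ is the path algebra on corresponding arrows $q_{\alpha\beta}$, modulo the elements
$$\sum_{\beta}f(p_{\alpha\beta}p_{\beta\gamma})\,q_{\alpha\beta}q_{\beta\gamma}\qquad(\alpha,\gamma\in\mathcal P,\ f\in B_2^*).\tag{5}$$
Here $\beta$ runs over the common neighbours of $\alpha$ and $\gamma$ in $\mathcal P$. (The convention that reverses dual arrows gives the same algebra, because of the anti-involution.)

Send $e_\alpha\mapsto e_\alpha$ and $q_{\alpha\beta}\mapsto\varepsilon_{\alpha\beta}a_{\alpha\beta}$. We check that (5) maps to zero. By (A1), in its image we may let $\beta$ run over all common neighbours in $\mathcal F$.

*Case $\alpha\ne\gamma$.* Each coefficient equals $f(p_{\alpha\gamma})$. If $\Delta_\alpha\cap\Delta_\gamma=\emptyset$, this is zero. Otherwise both common neighbours $\beta,\delta$ lie in $\mathcal F$, since their chambers contain $\Delta_\alpha\cap\Delta_\gamma$. The image is then $\pm f(p_{\alpha\gamma})(a_{\alpha\beta}a_{\beta\gamma}-a_{\alpha\delta}a_{\delta\gamma})$, which vanishes by (A2).

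*Case $\alpha=\gamma$.* If $\alpha^i\notin\mathcal F$, then $u_ie_\alpha=p_{\alpha\alpha^i}p_{\alpha^i\alpha}=0$ in $B$. So by (A3) the image is $\sum_{i\in I}f(u_ie_\alpha)\,t_ie_\alpha$. The functional $\sum_if(u_ie_\alpha)t_i$ sends $v\in V$ to $f(\sum_iv_iu_ie_\alpha)=0$. So the image vanishes.

To see that $\varphi$ is onto, let $\alpha=\mu_b$. For $i\in b$ we have $x^b\in\Delta_{\alpha^i}$, so (A3) expresses $t_ie_\alpha$ as a path. These $t_i$ span $V^*$. Hence $A$ is generated by its vertices and arrows, and each of these is zero or lies in the image of $\varphi$.

This completes the proof of the Main Theorem. ∎

## 6. Supplement: the other theorems of [BLPW]

This section is not needed for the Main Theorem. Let $\mathsf D(\Lambda)$ be the bounded derived category of finite-dimensional graded $\Lambda$-modules.

**Theorem 6** ([BLPW, Theorems B(2), B(3) and C]).

1. *The action of $\mathbb R[u]$ identifies the centre of $B$ with $R(X)$.*
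2. *Suppose that $V$ contains no coordinate axis. For $\alpha\in\mathcal P$, the projective module $e_\alpha B$ is injective if and only if $\Delta_\alpha$ is compact.*
3. *Up to equivalence, $\mathsf D(A)$ and $\mathsf D(B)$ depend only on $V$.*

For rational $\mathcal V$, the ring $R(X)$ is the cohomology of the associated hypertoric variety, and the compact chambers index the components of its core (see [HS]). As in [BLPW], these geometric translations are quoted and not reproved.

The hypothesis in part 2 is absent from [BLPW, Theorem B(3)], but it is needed. For $V=\mathbb R^I=\mathbb R$, the algebra $B=\mathbb R$ is self-injective and no chamber is compact.

### The centre

An element $\sum z_\alpha e_\alpha$ is central exactly when it commutes with every $p_{\alpha\beta}$, and every central element has this form. So the centre consists of the families $z_\alpha\in R(\Delta_\alpha)$, $\alpha\in\mathcal P$, that agree in each $R(\Delta_\alpha\cap\Delta_\beta)$. Consider the Čech complex
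$$0\to\tilde R(X)\to\bigoplus_{\alpha\in\mathcal P}\tilde R(\Delta_\alpha)\to\bigoplus_{\{\alpha,\beta\}\subset\mathcal P}\tilde R(\Delta_\alpha\cap\Delta_\beta)\to\cdots.$$
Every intersection that occurs equals $\Delta_\alpha\cap\Delta_\gamma$ for some $\alpha\in\mathcal P$ and some sign vector $\gamma$. By Proposition 3, all terms after $\tilde R(X)$ are free over $\operatorname{Sym}V$. If this bounded complex is exact, it therefore splits and stays exact modulo $V$, which proves part 1.

As in [BLPW, §4.5], we check exactness one monomial at a time. A monomial with support $S$ contributes zero if $H_S=\emptyset$. Otherwise it contributes the augmented cochain complex of the nerve of the polyhedra $\Delta_\alpha\cap H_S$, $\alpha\in\mathcal P$. By the nerve theorem, it suffices to show that their union $U$ is contractible.

By Lemma 1, a face with top $b$ lies in $\Delta_{\mu_b}$. So $U$ is the union of all faces in $H_S$ on which $h$ is bounded above. Each other face is an unbounded polyhedron containing no line. It is thus homeomorphic to a closed half-space, and deformation retracts onto its boundary. Performing these retractions in order of decreasing dimension deformation retracts the affine space $H_S$ onto $U$. ∎

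### Changing the covector

The algebra $E$ and the points $x^b$ do not depend on $\xi$. A bar will denote objects attached to $(V,\eta,-\xi)$, so that $D(\mu_b,\bar\mu_b)=b$. We need two observations.

(a) A face on which $h$ is bounded above and below is compact. Indeed, a recession direction would preserve $h$, contradicting the uniqueness of the maximizer.

(b) Write $\mu=\mu_b$ and $\bar\mu=\bar\mu_b$. The $u_i$ act by zero on $M_b$ for degree reasons. So for $x^b\in\Delta_\beta\cap\Delta_\gamma$, the product $p_{\mu\beta}p_{\beta\gamma}$ in $M_b$ equals $p_{\mu\gamma}$ if $D(\mu,\beta)\subset D(\mu,\gamma)$, and is zero otherwise. In $\bar M'_b$, the product $p_{\beta\gamma}p_{\gamma\bar\mu}$ equals $p_{\beta\bar\mu}$ under the same condition, and is zero otherwise. Hence $M_b\cong(\bar M'_b)^*$ up to a grading shift.

### Projective-injective modules

Suppose that $\Delta_\alpha$ is compact, and let $x^b\in\Delta_\alpha$. Choose a generic covector whose sign vector $\mu_b$ is opposite to $\alpha$ on $b$. The corresponding basis of Proposition 3 contains $u_be_\alpha$, so $u_be_\alpha\neq0$. We may therefore choose a functional $\tau$ on $e_\alpha Be_\alpha$ that is nonzero on all of these finitely many elements.

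Pair $e_\alpha Be_\beta$ with $e_\beta Be_\alpha$ by $(f,g)\mapsto\tau(fg)$. Use the bases $f_b=p_{\alpha\mu_b}p_{\mu_b\beta}$ and $g_c=p_{\beta\bar\mu_c}p_{\bar\mu_c\alpha}$. The face of $f_b$ has unique highest point $x^b$, and the face of $g_c$ has unique lowest point $x^c$. So $f_bg_c=0$ unless $c\le b$, while $f_bg_b=u_be_\alpha$ by (1). The pairing is thus perfect, and $e_\alpha B\cong(Be_\alpha)^*$ is injective.

Conversely, suppose that $e_\alpha B\cong(Be_\gamma)^*$. By Proposition 3, comparing the dimensions of the $e_\alpha$- and $e_\gamma$-components shows that $\Delta_\alpha$ and $\Delta_\gamma$ have the same vertices. They then have the same top, so $\gamma=\alpha$.

Let $b$ be the least basis with $x^b\in\Delta_\alpha$, and put $\mu=\mu_b$. By $(\ast)$, $W_b$ embeds in $e_\alpha B$, so every nonzero submodule of $W_b$ contains $p_{\mu\alpha}$. By (b),
$$D(\mu,\beta)\subset D(\mu,\alpha)\quad\text{whenever }\beta\in\mathcal P\text{ and }x^b\in\Delta_\beta.\tag{6}$$
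Let $i\in b$. Since $V$ contains no coordinate axis, the line $H_{b\setminus\{i\}}$ contains another vertex. Choose one, $x^c$, next to $x^b$, and let $G$ be the segment between them. We use (2) to read off the sign of $x^c_i$.

- If $h(x^c)<h(x^b)$, the sign is $\mu(i)$. Then $\alpha(i)=\mu(i)$ would give $G\subset\Delta_\alpha$, contradicting the choice of $b$.
- If $h(x^c)>h(x^b)$, then $\mu_c(i)\ne\mu(i)$. Also $G$ has top $c$, so $G\subset\Delta_{\mu_c}$, and (6) applies to $\beta=\mu_c$.

In both cases $\alpha(i)\ne\mu(i)$. Hence $\alpha=\bar\mu_b$, and $\Delta_\alpha$ is compact by (a). ∎

### Derived equivalences

Fix $V$ and $\eta$, and indicate the covector by a superscript. By Section 4, all the algebras $B^\xi$ have finite global dimension. So for generic covectors $\xi,\zeta$ we have a functor
$$\Phi_{\xi,\zeta}=-\otimes^L_{B^\xi}e^\xi Ee^\zeta:\ \mathsf D(B^\xi)\to\mathsf D(B^\zeta).$$
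Following [BLPW, §6], we factor $\Phi_{\xi,-\xi}$ through $\zeta$.

By (4), for any sign vector $\alpha$, the modules $e_\alpha Ee$ and $eEe_\alpha$ are filtered by the $W_b$ and the $W'_b$, respectively, with $x^b\in\Delta_\alpha$. By Lemma 4,
$$W_b\otimes^L_BW'_c\ \text{ and its dual }\ \operatorname{RHom}_B(W_b,(W'_c)^*)\ \text{ are $\mathbb R$ if $b=c$, and $0$ otherwise.}\tag{7}$$
Here and below, Hom spaces are summed over all grading shifts.

*The functor $\Phi=\Phi_{\xi,-\xi}$ is an equivalence.* The bimodule $eE$ has layers $W'_c\otimes M_c$. So, as in Lemma 4, $K_b\otimes_BeE$ resolves $M_b$. With (b), this gives $\Phi(W_b)=M_b\bar e\cong(\bar W'_b)^*$. Consider the map
$$\operatorname{RHom}_B(e_\alpha B,W_b)\to\operatorname{RHom}_{\bar B}(e_\alpha E\bar e,M_b\bar e)$$
induced by $\Phi$. By (7) for $\bar B$, both sides are $\mathbb R$ if $x^b\in\Delta_\alpha$, and zero otherwise. In the first case the source is spanned by left multiplication by $p_{\mu_b\alpha}$. Its image sends $p_{\alpha\bar\mu_b}$ to $p_{\mu_b\bar\mu_b}\ne0$. So the map is an isomorphism.

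By quasi-heredity, each of the families $\{e_\alpha B\}$, $\{W_b\}$ and $\{(\bar W'_b)^*\}$, with its shifts, generates its derived category. Hence $\Phi$ is fully faithful and essentially surjective.

*We have $\Phi_{\zeta,-\xi}\circ\Phi_{\xi,\zeta}\cong\Phi_{\xi,-\xi}$.* For $\alpha\in\mathcal P$ and $\beta\in\bar{\mathcal P}$, consider the multiplication map
$$e_\alpha Ee^\zeta\otimes^L_{B^\zeta}e^\zeta Ee_\beta\to e_\alpha Ee_\beta.$$
By (7), the source lies in homological degree 0, and its dimension is the number of vertices of $\Delta_\alpha\cap\Delta_\beta$. This face is compact by (a), so Proposition 3 for $\zeta$ applies. It shows that the map is onto and that the target has the same dimension. So the map is an isomorphism.

Thus $\Phi_{\zeta,-\xi}\circ\Phi_{\xi,\zeta}$ is an equivalence, and likewise so is $\Phi_{-\xi,-\zeta}\circ\Phi_{\zeta,-\xi}$. The functor $\Phi_{\zeta,-\xi}$ therefore has a left and a right quasi-inverse, and $\mathsf D(B)$ is independent of $\xi$.

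Finally, $\mathsf D(\Lambda)\simeq\mathsf D(\Lambda^!)$ whenever $\Lambda$ is Koszul and both algebras are finite-dimensional [BGS, 2.12.6]. The Main Theorem then gives $\mathsf D(B)\simeq\mathsf D(A)\simeq\mathsf D(B^\vee)$. The last category is independent of $\xi^\vee=-\eta$. ∎
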